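\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The ordered phase of the Axelrod model on sparse networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Axelrod model, each vertex of a graph carries $F$ cultural features with $q$ possible traits each, and neighbors imitate one another at a rate proportional to the number of features on which they agree. Simulations on lattices and complex networks show an ordered phase in which one culture takes over almost the whole population. Rigorous results for fixed parameters and large populations, however, have been essentially confined to the line. We prove that the ordered phase exists on sparse networks. For every $q$, once $F$ exceeds a threshold that does not depend on the population size, the final configuration has, with probability close to one, a cultural domain containing almost all the vertices. This holds on random regular graphs of every degree at least three, and on the square grid with an arbitrarily small positive density of random shortcuts. On regular trees we deduce that the system neither fixates nor clusters. Finally, we show that three features suffice for order on sufficiently good expanders, whereas two features do not suffice on any graph.
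\end{abstract}

\section{Introduction}

People who interact tend to become alike, and yet societies remain diverse. In the voter model \cite{CS,HL}, imitation is the only mechanism, and a finite connected population always ends up unanimous. Axelrod \cite{Ax} added homophily: the less two neighbors have in common, the less they interact, and neighbors with nothing in common do not interact at all. The population can then freeze into mutually incompatible regions. The central question is when this happens, and when a single culture prevails instead.

Let $G=(V,E)$ be a graph and let $F,q\ge2$. A configuration $X$ gives each vertex $x$ a culture $X(x)\in\{1,\dots,q\}^F$. The coordinates are called features and their values are called traits. The overlap of two vertices is
\[
O(x,y)=\frac1F\sum_{i=1}^F\ind\{X^i(x)=X^i(y)\}.
\]
The Axelrod model is the Markov process $X_t$ with generator
\[
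\Omega f(X)=\sum_{x\in V}\sum_{z\sim x}\sum_{i=1}^F c(x,z)\,\ind\{X^i(x)\ne X^i(z)\}\,[f(X^i_{z\to x})-f(X)],
\qquad c(x,z)=\frac{O(x,z)}{1-O(x,z)},
\]
where $X^i_{z\to x}$ is obtained by copying the $i$th trait of $z$ to $x$. This is the process of \cite{La} with time accelerated by the factor $2F$. When $O(x,z)=1$ the value of $c(x,z)$ plays no role, and we set it equal to $F$. Unless stated otherwise, the initial traits are independent and uniform.

An edge is \emph{active} if its overlap lies strictly between zero and one. On a graph with $N<\infty$ vertices, the process is eventually absorbed in a configuration with no active edge. The cultural domains are the connected components formed by the edges of overlap one. We write $S$ for the number of vertices in the largest domain at absorption. The ratio $S/N$ is the usual order parameter.

Castellano, Marsili and Vespignani \cite{CMV} found numerically that, on the square lattice, an ordered phase with $S$ of order $N$ is separated from a fragmented phase by a phase transition. Klemm et al.\ \cite{KETS} observed the same on small-world networks, where shortcuts favor order. Much less has been proved. On the line, Lanchier \cite{La} established clustering for $F=q=2$ and fragmentation when $q$ is large compared with $F$. Lanchier and Schweinsberg \cite{LSw} extended clustering to $q=2$ and all $F$. Lanchier and Scarlatos \cite{LSc} proved fixation for $F\le0.567\,q$ and for $F=2$, $q=3$; see also \cite{LM}. These proofs follow the disagreements along the edges, which on the line move like annihilating or coalescing random walks. That description is lost as soon as a vertex has three neighbors. Off the line, Li \cite{Li} studied the square lattice in a regime where $F$ and $q$ are both large, Boudourides \cite{Bo} classified the absorbing states on finite graphs, and Berenbrink et al.\ \cite{BGHK} analyzed a class of processes on the complete graph that includes the case $F=2$. We know of no published proof of an ordered phase, on any family of graphs, with $F$ and $q\ge3$ fixed and $N\to\infty$.

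\medskip
\textit{Order on sparse networks.}
Call a sequence of finite graphs with $N\to\infty$ and degrees at most $\Delta$ \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[(A1)] There is $\gamma>0$ such that, for every $f:V\to\R$ with average $\bar f$,
\[
\sum_{\{x,y\}\in E}(f(x)-f(y))^2\ge\gamma\sum_{x\in V}(f(x)-\bar f)^2 .
\]
\item[(A2)] For every $\eta>0$ there are $\alpha>0$ and $M$ such that, for $N$ large, every subgraph whose components have at most $\alpha N$ vertices can be split into components of at most $M$ vertices by removing at most $\eta N$ edges.
\end{itemize}
The first property says that the graphs are expanders, with a gap that may be arbitrarily small. The second says that their small subgraphs are hyperfinite. One example is the uniformly random $\Delta$-regular graph. Another is the \emph{small-world grid} with spacing $\ell\ge2$. This is the torus $(\Z/L\Z)^2$, with $L$ a multiple of $2\ell$, to which we add a uniformly random perfect matching of the vertices whose two coordinates are multiples of $\ell$. In this network only a fraction $\ell^{-2}$ of the individuals have a distant acquaintance.

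\begin{theorem}\label{th:order}
Let $q\ge2$ and $\ep>0$. For every admissible sequence of graphs there is $F_0$ such that
\[
\liminf_{N\to\infty}P\big(S\ge(1-\ep)N\big)\ge1-\ep\qquad\text{for all }F\ge F_0 .
\]
The same holds for random $\Delta$-regular graphs, for each $\Delta\ge3$, and for small-world grids, for each $\ell\ge2$.
\end{theorem}

The essential point is that $F_0$ does not depend on $N$. For fixed $F$, a positive fraction of the edges have overlap zero initially, and more such edges are created throughout a time of order $N$. The theorem shows that they do not accumulate.

\medskip
\textit{Perpetual activity on trees.}
On an infinite graph, the system \emph{fixates} if almost surely each vertex is updated finitely many times. It \emph{clusters} if $P(X_t(x)\ne X_t(y))\to0$ for all $x$ and $y$. The results quoted above establish one or the other on the line. On trees a third behavior occurs.

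\begin{theorem}\label{th:tree}
Let $q\ge2$ and $\Delta\ge3$. There is $F_0$ such that the following holds if $F\ge F_0$, and also for every $F\ge2$ if $\Delta\ge64q^2$. On the infinite $\Delta$-regular tree, for every edge $e$,
\[
\inf_{t\ge0}P(e\text{ is active at time }t)>0 .
\]
In particular, the system neither fixates nor clusters, and it has a stationary distribution under which edges are active with positive probability.
\end{theorem}

\medskip
\textit{Two features versus three.}
Our last result shows that Theorem~\ref{th:order} needs some lower bound on $F$, and identifies the smallest number of features that produces order on good expanders. A $\Delta$-regular graph is a \emph{$\lambda$-expander} if all the eigenvalues of its adjacency matrix but the top one are at most $\lambda\Delta$ in absolute value. By Friedman's theorem \cite{Fr}, for every $\lambda>2\sqrt{\Delta-1}/\Delta$ the random $\Delta$-regular graph is a $\lambda$-expander with probability tending to one.

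\begin{theorem}\label{th:three}
Let $q\ge2$.
\begin{itemize}
\item[(a)] If $F=2$, then $E(S/N)^2\le 1-(1-1/q)^2+1/N$ on every finite graph.
\item[(b)] If $F\ge3$ and $\ep>0$, there is $\lambda>0$ such that, for every sequence of $\lambda$-expanders,
\[
\liminf_{N\to\infty}P\big(S\ge(1-\ep)N\big)\ge1-\ep .
\]
\end{itemize}
\end{theorem}

These results leave several questions open. They do not cover the square lattice without shortcuts, and they say nothing about a fragmented phase when $F\ge3$. They give a giant domain rather than complete consensus. Also, the value of $F_0$ produced by the proof is very large, and we do not try to estimate it.

The idea behind Theorem~\ref{th:order} is that the rate $c(x,z)$ is the same for all the features. Viewed as vectors, the cultures therefore solve a single heat equation with conductances $c$, driven by a noise that is spread over $F$ orthogonal subspaces. When $F$ is large, this noise can hardly create negative correlations between neighbors. A vertex that has forgotten its past thus shares at least about a fraction $1/q$ of its features with each neighbor, including a neighbor that was frozen. This keeps the conductances positive, and expansion then erases the past at more vertices. The difficulty is that the conductances depend on the noise and range from $0$ to $F$, so that duality is not available. We use instead energy estimates that hold for conductances depending on the past. The three theorems are proved in the next three sections.

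\section{Proof of Theorem \ref{th:order}}

The proof has three parts. In Lemmas~\ref{le:partition}--\ref{le:overlap} we compare the process, over a bounded time interval and from an arbitrary configuration, with the solution of a heat equation. This is the only place where (A2) is used. In Lemma~\ref{le:weak} we iterate the comparison, using (A1), to show that few edges have a small overlap up to a time of order $N$. In Lemmas~\ref{le:giant} and \ref{le:endgame} we show that by then some feature is almost unanimous, which forces a giant domain. Lemma~\ref{le:examples} deals with the two random graphs. All the estimates are uniform over the graphs that satisfy (A1) and (A2) with given constants.

Let $\varrho(\theta,\theta')$ be the fraction of features on which the cultures $\theta$ and $\theta'$ differ. We identify $\theta$ with the vector of $\R^{Fq}$ whose coordinates are
\[
F^{-1/2}\big(\ind\{\theta^i=a\}-1/q\big),\qquad 1\le i\le F,\quad 1\le a\le q .
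\]
Let $\cC$ be the convex hull of the cultures, which contains $0$. For all cultures $\theta,\theta'$ and all $p\in\cC$,
\begin{equation}\label{eq:geometry}
\ip{\theta}{\theta'}=1-\varrho(\theta,\theta')-1/q,\qquad
|\theta-\theta'|^2=2\varrho(\theta,\theta'),\qquad
|\ip{\theta-\theta'}{p}|\le\varrho(\theta,\theta').
\end{equation}
In particular $|p|\le|\theta|\le1$, the set $\cC$ has diameter $\sqrt2$, and inner products of elements of $\cC$ lie in $[-1/q,1-1/q]$.

We write $v_x=v_x(t)$ for the vector of the culture $X_t(x)$. Since $c\,(1-O)\le1$, each vertex is updated at rate at most $\Delta F$, and
\begin{equation}\label{eq:flux}
c(x,z)\,|\ip{v_z-v_x}{p}|\le1\qquad\text{for all }z\sim x\text{ and }p\in\cC .
\end{equation}
An update at $x$ changes $\ip{v_x}{p}$ by at most $1/F$.

The \emph{drift} of a process is its derivative between updates plus the sum, over the possible updates, of rate times jump. Thus $v_x$ has drift
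\[
(Lv)_x=\sum_{z\sim x}c(x,z)(v_z-v_x).
\]
We write $\nabla f(e)$ for the increment of $f$ along an arbitrarily oriented edge $e$. An event holds \emph{with overwhelming probability} if its probability is at least $1-e^{-\kappa N}$ for $N$ large, where $\kappa>0$ may depend on all the parameters but not on $N$ or on the initial configuration. Updates occur at total rate at most $\Delta FN$, so the exponential martingale inequality gives the following fact.
\begin{itemize}
\item[(M)] If a process changes by at most a constant at each update, then, over a bounded time interval, the compensated sum of these jumps stays in $[-N/F,N/F]$ with overwhelming probability.
\end{itemize}

Fix $\delta,\ep',T>0$. Choose $\eta\in(0,1)$ so that
\begin{equation}\label{eq:eta}
5\eta+\sqrt{10\eta}\le\delta/4\qquad\text{and}\qquad80\Delta^3T\eta/\delta\le\ep'/2,
\end{equation}
and let $\alpha$ and $M$ be given by (A2). Then choose an integer $k$ and numbers $K$ and $\tau$ with
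\begin{equation}\label{eq:K}
(1-\eta)^k\le\eta\alpha,\qquad
K\ge\max\Big\{\frac{3k}{\eta},\ \frac{2+2\Delta T}{\eta^4\alpha}\Big\},\qquad
\tau=\frac{\eta}{2\Delta K}.
\end{equation}
None of these constants depends on $F$. We assume that $F\ge K$.

The first lemma describes the edges with a large conductance. In a given configuration, call an edge \emph{short} if the cultures of its endpoints are at $\varrho$-distance at most $3/K$. Call a vertex $x$ \emph{popular} if at least $\eta\alpha N$ vertices have a culture within $\varrho$-distance $\eta$ of that of $x$. The proof samples features at random, as in locality-sensitive hashing \cite{IM}.

\begin{lemma}\label{le:partition}
For every configuration, there are a partition of $V$ into connected pieces of at most $M$ vertices and a set of at most $4\Delta\eta N$ discarded edges, such that every short edge that is not discarded either lies inside a piece or has two popular endpoints.
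\end{lemma}

\begin{proof}
Choose $k$ features independently and uniformly, and put two vertices in the same class if they agree on these features. Call a class large if it has more than $\alpha N$ vertices, and small otherwise. A short edge joins two different classes with probability at most $3k/K\le\eta$. If $x$ is not popular, the expected size of its class is
\[
\sum_yO(x,y)^k\le\eta\alpha N+(1-\eta)^kN\le2\eta\alpha N,
\]
so its class is large with probability at most $2\eta$.

Discard the short edges that join different classes, and all the edges incident to an unpopular vertex in a large class. Their expected number is at most $5\Delta\eta N/2$, and we fix a choice of the $k$ features that achieves this bound. Now apply (A2) to the subgraph with vertex set $V$ formed by the short edges inside small classes. After discarding at most $\eta N$ more edges, its components have at most $M$ vertices. These components are the pieces. A remaining short edge lies inside a piece if its class is small, and has two popular endpoints if its class is large.
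\end{proof}

At each time $t_j=j\tau$, we apply the lemma to the current configuration, using some fixed rule, and we keep the resulting pieces during $[t_j,t_{j+1})$. An edge is \emph{fast} at time $t$ if it joins two different pieces and $c_t(e)>K$. Define
\[
\hat c_t(e)=K\ \text{ if $e$ is fast},\qquad\hat c_t(e)=c_t(e)\ \text{ otherwise}.
\]
Then $\hat c\ge\min(c,1)$, and $\hat c\le K$ between different pieces. Let $\hat L$ be the operator $L$ with $\hat c$ in place of $c$. Given $u(0)\in\cC^V$, let $u$ solve the heat equation
\begin{equation}\label{eq:heat}
\partial_tu=\hat Lu .
\end{equation}
Each $u_x(t)$ is a convex combination of the initial values, so it belongs to $\cC$. Set
\[
w_x=v_x-u_x,\qquad Z(x,y)=\ip{v_x}{v_y}-\ip{u_x}{u_y},\qquad\phi(r)=\min(r,0)^2 .
\]
In the next two lemmas, $X_0$ and $u(0)$ are deterministic, and we assume that at time $0$
\begin{equation}\label{eq:initial}
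\max_\theta\sum_x\ip{\theta}{w_x}^2\le\frac NF
\qquad\text{and}\qquad
\sum_{x,y}(2\Delta)^{-d(x,y)}\phi(Z(x,y))\le\frac NF,
\end{equation}
where the maximum is over all cultures and $d$ is the graph distance. This holds for every $X_0$ if we take $u(0)=v(0)$.

\begin{lemma}\label{le:scalar}
With overwhelming probability, $\sum_x\ip{\theta}{w_x(t)}^2\le\eta^4\alpha N$ for all cultures $\theta$ and all $t\le T$.
\end{lemma}

\begin{proof}
Fix $\theta$, and let $s_x=\ip{\theta}{w_x}\in[-1,1]$. The drift of $s$ is $\hat Ls+(L-\hat L)\ip{\theta}{v}$. Summing by parts and using \eqref{eq:flux}, we find that the drift of $\sum_xs_x^2$ is at most
\[
-2\sum_e\hat c(e)\,(\nabla s(e))^2+2\sum_{e\text{ fast}}|\nabla s(e)|+\frac{\Delta N}{F}.
\]
The last term accounts for the squares of the jumps. Each fast edge contributes at most $\max_r(2r-2Kr^2)=1/(2K)$, and the other edges contribute nonpositive terms. By \eqref{eq:initial}, (M) and \eqref{eq:K}, with overwhelming probability,
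\[
\sum_xs_x(t)^2\le\frac{2N}{F}+\Delta TN\Big(\frac1{4K}+\frac1F\Big)\le\eta^4\alpha N\qquad\text{for all }t\le T .
\]
A union bound over the $q^F$ cultures completes the proof.
\end{proof}

The next lemma is the main estimate. It is proved by an energy inequality with exponential weights, in the spirit of Davies \cite{Da}, on the set of pairs of vertices.

\begin{lemma}\label{le:overlap}
If $F$ is large enough, then with overwhelming probability the following holds. At every time $t\le T$, all but at most $\ep'N$ edges $\{x,y\}$ satisfy
\begin{equation}\label{eq:overlap}
O_t(x,y)\ge1/q+\ip{u_x(t)}{u_y(t)}-\delta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:geometry}, inequality \eqref{eq:overlap} says that $Z(x,y)\ge-\delta$.

\emph{Step 1: singular vertices.}
Let $t\in[t_j,t_{j+1})$. Call a vertex \emph{restless} if it has been updated more than $F/K$ times since $t_j$. Let $B_t$ be the set of vertices $y$ such that at least one of the following holds:
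\begin{itemize}
\item[(i)] $y$ is an endpoint of an edge discarded at time $t_j$;
\item[(ii)] $y$ or one of its neighbors is restless;
\item[(iii)] $N^{-1}\sum_{x'}\ip{v_{x'}(t_j)}{w_y(t)}^2>\eta^3\alpha$.
\end{itemize}
With overwhelming probability, each of the intervals $[t_j,t_{j+1})$ with $t_j\le T$ contains at most $2\Delta F\tau N=\eta FN/K$ updates, so that at most $\eta N$ vertices are restless. By Lemma~\ref{le:scalar} and Markov's inequality, at most $\eta N$ vertices satisfy (iii). Hence, with overwhelming probability,
\begin{equation}\label{eq:singular}
|B_t|\le\big(8\Delta+(\Delta+1)+1\big)\eta N\le10\Delta\eta N\qquad\text{for all }t\le T .
\end{equation}
We claim that, on every realization,
\begin{equation}\label{eq:claim}
Z(x,y)\ge-\delta/4\quad\text{whenever $x,y\notin B_t$ and $x$ is an endpoint of a fast edge.}
\end{equation}
The endpoints of this fast edge are at $\varrho$-distance less than $1/K$ at time $t$, and neither is restless. The edge was therefore short at time $t_j$. It was not discarded and it does not lie inside a piece, so $x$ was popular at time $t_j$. Since $x$ is not restless and $1/K\le\eta$, there are at least $\eta\alpha N$ vertices $x'$ with $\varrho(v_x(t),v_{x'}(t_j))\le2\eta$. As $y$ fails (iii), one of them satisfies $|\ip{v_{x'}(t_j)}{w_y}|\le\eta$. Because $w_y$ is a difference of two elements of $\cC$, \eqref{eq:geometry} now gives
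\[
|\ip{v_x}{w_y}|\le\eta+4\eta=5\eta .
\]
The same bound holds with $x$ in place of $y$. Since $|u_x|\le|v_x|$, it yields
\[
|w_x|^2=|u_x|^2-|v_x|^2+2\ip{v_x}{w_x}\le10\eta .
\]
Thus $Z(x,y)=\ip{v_x}{w_y}+\ip{w_x}{u_y}\ge-5\eta-\sqrt{10\eta}$, and \eqref{eq:claim} follows from \eqref{eq:eta}.

\emph{Step 2: a supersolution.}
Let $\cL$ be the symmetric operator on functions on $V\times V$ obtained by applying $\hat L$ to each variable and adding the results. An update changes only one vertex. Hence, for $x\ne y$, the drift of $Z(x,y)$ is
\begin{equation}\label{eq:driftZ}
\cL Z(x,y)+\sum_{z\sim x}(c-\hat c)(x,z)\ip{v_z-v_x}{v_y}+\sum_{z\sim y}(c-\hat c)(y,z)\ip{v_z-v_y}{v_x}.
\end{equation}
By \eqref{eq:flux}, the two sums add up to at least $-2\Delta$. They vanish unless $x$ or $y$ is an endpoint of a fast edge. Let $h\ge0$ solve
\[
\partial_th=\hat Lh+2\Delta\ind_{B_t},\qquad h(0)=0,
\]
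and put $Y(x,y)=Z(x,y)+\delta/4+h_x+h_y$. Then
\begin{equation}\label{eq:super}
\text{the drift of $Y(x,y)$ is at least $\cL Y(x,y)$ whenever $Y(x,y)<0$.}
\end{equation}
Indeed, $Y(x,y)<0$ implies $x\ne y$, since $Z(x,x)\ge0$. If $x$ or $y$ belongs to $B_t$, the source term in the equation for $h$ compensates the two sums in \eqref{eq:driftZ}. Otherwise, \eqref{eq:claim} and the symmetry of $Z$ show that neither $x$ nor $y$ is an endpoint of a fast edge, and the two sums vanish.

\emph{Step 3: weighted energy.}
Choose a representative in each piece, and let $x^*$ be the representative of the piece of $x$. Set
\[
W(x,y)=(2\Delta)^{-d(x^*,y^*)},\qquad\Lambda=(2\Delta)^{2M},\qquad\Phi=\sum_{x,y}W(x,y)\,\phi(Y(x,y)).
\]
Since the pieces are connected and have at most $M$ vertices,
\begin{equation}\label{eq:weights}
\sum_yW(x,y)\le2M,\qquad
\Lambda^{-1}\le\frac{W(x,y)}{(2\Delta)^{-d(x,y)}}\le\Lambda,\qquad
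W(z,y)\le\Lambda W(x,y)\ \text{ for }z\sim x .
\end{equation}
In each variable, $W$ is constant on the pieces, and $\hat c\le K$ between pieces. It follows that
\[
\cL W\le2\Delta K\Lambda\,W,
\]
however large the conductances inside the pieces may be.

The function $\phi$ is convex and nonincreasing, $\phi'$ vanishes on $[0,\infty)$, and $\phi(r+r')\le\phi(r)+\phi'(r)r'+(r')^2$. Each $Y(x,y)$ makes jumps of size at most $1/F$ at rate at most $2\Delta F$. By \eqref{eq:super}, the drift of $\Phi$ between two consecutive times $t_j$ is therefore at most
\[
\sum_{x,y}W\phi'(Y)\,\cL Y+\frac{4\Delta MN}{F}.
\]
Convexity gives $\phi'(Y)\cL Y\le\cL(\phi(Y))$ pointwise. Since $\cL$ is symmetric,
\[
\sum_{x,y}W\phi'(Y)\,\cL Y\le\sum_{x,y}(\cL W)\,\phi(Y)\le2\Delta K\Lambda\,\Phi .
\]
Because $Y\ge-1$, an update changes $\Phi$ by at most $8M/F$, so (M) applies. At each time $t_j$, the change of pieces multiplies $\Phi$ by at most $\Lambda^2$. Finally, $\Phi(0)\le\Lambda N/F$ by \eqref{eq:initial}. Applying Gronwall's lemma on each of the successive intervals, we conclude that, with overwhelming probability,
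\[
\Phi(t)\le CN/F\qquad\text{for all }t\le T,
\]
where $C$ depends only on $\Delta$, $K$, $M$, $T$ and $\tau$, and not on $F$.

\emph{Step 4: conclusion.}
By \eqref{eq:weights}, $W\ge(2\Delta\Lambda)^{-1}$ on pairs of neighbors. The number of edges with $Y<-\delta/4$ is thus at most $32\Delta\Lambda CN/(\delta^2F)$, which is less than $\ep'N/2$ for $F$ large. By \eqref{eq:singular}, we have $\sum_xh_x\le20\Delta^2\eta TN$. So at most $80\Delta^3\eta TN/\delta\le\ep'N/2$ edges have an endpoint where $h>\delta/4$. On all the other edges, $Z\ge-\delta$.
\end{proof}

Call an edge \emph{weak} if its overlap is less than $1/(2q)$, and let $\bar v=N^{-1}\sum_xv_x$. Lemma~\ref{le:overlap} shows that an edge is unlikely to be weak if $u$ is small at just \emph{one} of its endpoints. This is what allows frozen regions to be eroded from their boundary.

\begin{lemma}\label{le:weak}
For all $\omega,\ep>0$ there are $a>0$ and $F_1$ such that, for $F\ge F_1$ and $N$ large, the following holds with probability at least $1-\ep$. At every time $t\le aN$, at most $\omega N$ edges are weak and $|\bar v(t)|^2\le1/4$.
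\end{lemma}

\begin{proof}
Let $b=1/(4q)$ and $R=8\Delta/(\gamma b^2)$. For $\zeta>0$, put
\[
\ep'=\frac{\gamma\zeta}{4(2+R)},\qquad
\omega'=\ep'+\frac{\Delta\zeta}{b^2},\qquad
D_0=\frac{\gamma\zeta}{2(1+R)},\qquad
T=\frac1{4bD_0}.
\]
Fix $\zeta\le b^2/4$ so small that $\omega'\le\omega$ and $\gamma\zeta/4+2\omega'\le\gamma b^2/8$. Note that $D_0\le\gamma b^2/8$. We use Lemma~\ref{le:overlap} with $\delta=b$, this value of $\ep'$, and the time horizon $2T$.

The process $\bar v$ is a martingale. Its jumps have squared norm $2/(FN^2)$, so $E|\bar v(t)|^2\le(1+2\Delta t)/N$. By Doob's inequality there is $a>0$, independent of $F$, such that for $N$ large
\begin{equation}\label{eq:mean}
|\bar v(t)|^2\le\zeta/4\qquad\text{for all }t\le aN
\end{equation}
with probability at least $1-\ep/2$.

For each integer $n\ge0$ with $nT\le aN$, let $u^n$ be the solution of \eqref{eq:heat} on $[nT,(n+2)T]$ started from $v(nT)$, with its own pieces and conductances $\hat c$. Let also $u^{-1}\equiv0$ on $[0,T]$, which is the solution started from $0$. For $u^{-1}$, each of the sums in \eqref{eq:initial} has mean at most $N/(2F)$, because the initial traits are independent and uniform. It changes by at most $4$ when one initial culture is resampled, so its variance is $O(N)$. Hence \eqref{eq:initial} holds with probability tending to one. By the Markov property and a union bound, the conclusion of Lemma~\ref{le:overlap} holds for all these $O(N)$ solutions with probability tending to one. From now on, we work on this event and assume \eqref{eq:mean}.

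Let $u$ be one of the solutions, and define
\[
\cE=\frac1N\sum_x|u_x|^2,\qquad A=\{x:|u_x|>b\},\qquad D=\frac1N\sum_{e\text{ not weak}}|\nabla u(e)|^2 .
\]
An edge that satisfies \eqref{eq:overlap} and has an endpoint outside $A$ has overlap at least $4b-b-b=1/(2q)$. Therefore
\begin{equation}\label{eq:weakA}
\text{all but at most $\ep'N$ weak edges have both endpoints in $A$.}
\end{equation}
Since $|A|\le\cE N/b^2$, there are at most $\omega'N$ weak edges at any time when one of the solutions has $\cE\le\zeta$. Moreover $\hat c\ge2b$ on the edges that are not weak, so
\begin{equation}\label{eq:dissipation}
\frac{d\cE}{dt}=-\frac2N\sum_e\hat c(e)\,|\nabla u(e)|^2\le-4bD .
\end{equation}
The average of $u$ is conserved and has squared norm at most $\zeta/4$. Applying (A1) to each coordinate and using $|\nabla u|^2\le2$, we get
\begin{equation}\label{eq:poincare}
D\ge\gamma(\cE-\zeta/4)-\frac2N\,\#\{\text{weak edges}\}.
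\end{equation}
We claim that $D\ge D_0$ at any time when $\cE\ge\zeta$ and at most $\omega'N$ edges are weak.

If $\cE>b^2/4$, then \eqref{eq:poincare} gives $D\ge\gamma b^2/8\ge D_0$. If $\cE\le b^2/4$, consider the function $f(x)=\min(|u_x|,b)$. It satisfies $|\nabla f|\le\min(|\nabla u|,1)$, and its increments vanish on the edges with both endpoints in $A$. Its average is at most $\sqrt{\cE}\le b/2$, and it equals $b$ on $A$. By (A1) and \eqref{eq:weakA},
\[
\gamma\,|A|\,b^2/4\le\sum_e(\nabla f(e))^2\le(D+\ep')N .
\]
The number of weak edges is at most $\ep'N+\Delta|A|$, so \eqref{eq:poincare} becomes
\[
D\ge\gamma(\cE-\zeta/4)-2\ep'-R(D+\ep').
\]
Thus $(1+R)D\ge3\gamma\zeta/4-(2+R)\ep'=\gamma\zeta/2$, which proves the claim.

We finish by induction on $n$, considering only times up to $aN$. Suppose that $u^{n-1}$ has $\cE\le\zeta$ during $[nT,(n+1)T]$. This is true for $n=0$. Then at most $\omega'N$ edges are weak during that interval. By the claim and \eqref{eq:dissipation}, the energy of $u^n$ decreases at rate at least $4bD_0=1/T$ until it reaches $\zeta$. It starts below $1$ and is nonincreasing, so it is at most $\zeta$ during $[(n+1)T,(n+2)T]$. This completes the induction.
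\end{proof}

We now turn to the final configuration. Let $n^{i,a'}_t$ be the number of vertices with trait $a'$ in feature $i$. As is well known \cite{La,Bo}, these counts are martingales, because the two directions of an edge are used at the same rate. For the same reason, the drift of $\sum_{i,a'}(n^{i,a'})^2\le FN^2$ is twice the total update rate. This rate is at least $2$ before absorption, so, as in \cite{Bo},
\begin{equation}\label{eq:absorption}
E(\text{absorption time})\le FN^2/4 .
\end{equation}
We also note that, by (A1), at least $\gamma|A|(1-|A|/N)$ edges leave any set $A\subset V$.

\begin{lemma}\label{le:giant}
Suppose that the graph has degrees at most $\Delta$ and satisfies (A1). If, in an absorbing configuration, all but at most $\beta N$ vertices have the same trait in some feature, then the largest domain has at least $(1-\beta-2\Delta\beta/\gamma)N$ vertices.
\end{lemma}

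\begin{proof}
Let $A$ be the set of vertices with this trait. An edge inside $A$ has positive overlap, hence overlap one, so each component of $A$ is a domain. A component with $m\le N/2$ vertices sends at least $\gamma m/2$ edges to the complement of $A$. These components thus contain at most $2\Delta\beta N/\gamma$ vertices in total, and there is at most one other component.
\end{proof}

\begin{lemma}\label{le:endgame}
Let $0<\beta\le1/(4q)$ and $\ep>0$. For $F$ large enough and then $N$ large, with probability at least $1-\ep$ there is a feature in which at least $(1-2\beta)N$ vertices have trait $1$ at absorption.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:weak} with $\omega=\gamma\beta/4$ and with $\ep/2$ in place of $\ep$, and let $\vartheta=a\gamma\beta/(8q)$. Write $n^i_t=n^{i,1}_t$.

The process can be generated by first choosing the time, the edge and the feature of each update, and then its direction by a fair coin. Let $\xi^1,\dots,\xi^F$ be independent simple random walks started at $0$ and independent of $X_0$. When the feature is $i$ and exactly one endpoint of the edge has trait $1$, use the next step of $\xi^i$ as the coin. Then
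\[
n^i_t=n^i_0+\xi^i(J^i_t),
\]
where $J^i_t$ is the number of jumps of $n^i$ up to time $t$.

Call $\xi^i$ \emph{good} if it reaches $N$ in at most $\vartheta N^2$ steps and, until then, never falls more than $\beta N$ below its running maximum. Brownian motion has a positive probability of staying within $\beta/3$ of the line $s\mapsto2s/\vartheta$ during $[0,\vartheta]$. By Donsker's theorem, for $N$ large each walk is good with probability at least some $p>0$ that does not depend on $F$. Take $F$ so large that $(1-p)^F\le\ep/4$.

With probability tending to one, two more properties hold for every $i$. First, $n^i_0\ge N/(2q)$. Second, $J^i_{aN}$ is within $\vartheta N^2$ of its compensator, since their difference has variance at most $\Delta FaN^2$. Hence, with probability at least $1-\ep$, these properties hold, the conclusion of Lemma~\ref{le:weak} holds, and some $\xi^i$ is good. Fix such an $i$.

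Since $n^i_0>0$ and $n^i_t\le N$, the process $\xi^i(J^i_t)$ never reaches $N$. So, for all $t\ge0$,
\begin{equation}\label{eq:good}
J^i_t<\vartheta N^2\qquad\text{and}\qquad n^i_t\ge\max_{s\le t}n^i_s-\beta N\ge\beta N .
\end{equation}
Suppose that $n^i_t<(1-\beta)N$ for all $t\le aN$. At each of these times, at least $\gamma\beta N/2$ edges have exactly one endpoint with trait $1$ in feature $i$. At least $\gamma\beta N/4$ of them are not weak, so $n^i$ jumps at rate at least $\gamma\beta N/(4q)$. The compensator of $J^i$ at time $aN$ is then at least $2\vartheta N^2$, which contradicts the first part of \eqref{eq:good}. Therefore $n^i$ reaches $(1-\beta)N$. By the second part of \eqref{eq:good}, it then stays at or above $(1-2\beta)N$ forever.
\end{proof}

For admissible sequences, Theorem~\ref{th:order} follows from Lemmas~\ref{le:giant} and \ref{le:endgame} by choosing $\beta$ with $2\beta(1+2\Delta/\gamma)\le\ep$. The argument used (A2) for a single value of $\eta$, so the next lemma gives the theorem for the two random graphs. Its proof is a standard application of the pairing model \cite{Wo}.

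\begin{lemma}\label{le:examples}
Consider the random $\Delta$-regular graph with $\Delta\ge3$, or the small-world grid with spacing $\ell\ge2$. There is $\gamma>0$ such that (A1) holds with probability tending to one. For every $\eta>0$ there are $\alpha$ and $M$ such that the property in (A2) holds with probability tending to one.
\end{lemma}

\begin{proof}
In the pairing model, points are grouped into $n$ cells and matched uniformly at random, which defines a multigraph on the cells. The random $\Delta$-regular graph is this multigraph, with $\Delta$ points per cell, conditioned on being simple. The probability of this event is bounded away from zero.

When all the cells have the same number $r\ge3$ of points, the edge isoperimetric constant of the multigraph exceeds a positive constant with probability tending to one \cite[Lemma 5.3]{BKW}. By Cheeger's inequality \cite{HLW}, the multigraph then satisfies (A1). This proves (A1) for regular graphs.

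For the grid, take as cells the squares of a tiling with side $2\ell$, each of which contains four matched vertices. Let $g(x)$ be the average of $f$ over the square that contains $x$, and let $C$ denote constants that depend only on $\ell$. Since the squares are connected, $\sum_x(f(x)-g(x))^2\le C\sum_e(\nabla f(e))^2$. By (A1) for the multigraph,
\[
\sum_x(g(x)-\bar f)^2\le C\sum_{e\text{ shortcut}}(\nabla g(e))^2\le C\sum_e(\nabla f(e))^2+C\sum_x(f(x)-g(x))^2 .
\]
These two bounds give (A1).

To prove (A2), let $\eta'\in(0,1)$, and suppose that each cell has between $1$ and $m_0$ points. For $s/n$ small, the probability that $s$ given cells span at least $r=\lfloor(1+\eta')s\rfloor+1$ pairs is at most
\[
\frac{(m_0s)^{2r}}{2^r\,r!}\Big(\frac2n\Big)^r\le\Big(\frac{em_0^2s}{n}\Big)^{(1+\eta')s}.
\]
Multiplying by $\binom ns\le(en/s)^s$ gives at most $(C'(s/n)^{\eta'})^s$, where $C'$ depends only on $m_0$. For $\alpha'$ small, the sum of this bound over $1\le s\le\alpha'n$ tends to zero. So, with probability tending to one, any $s\le\alpha'n$ cells span at most $(1+\eta')s$ pairs.

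Fix an integer $m$. For the regular graph, the cells are the vertices. For the grid, take as cells the rectangles of a tiling whose sides are multiples of $\ell$ between $m\ell$ and $2m\ell$, and remove the at most $2N/(m\ell)$ grid edges that join different rectangles. In both cases, choose $\alpha$ so that $\alpha N\le\alpha'n$.

Consider a component of what remains of the given subgraph. It meets $s\le\alpha'n$ cells, and its pairs form a connected multigraph on these cells with at most $(1+\eta')s$ edges. If $s\le m$, we leave it unchanged. Otherwise, we remove at most $\eta's+1$ pairs to obtain a tree on the cells. We then root the tree and repeatedly cut off a minimal subtree with at least $m$ cells. This removes at most $s/m$ more pairs and leaves parts of at most $m_0m$ cells. Since $s$ is at most the number of vertices of the component, at most $(\eta'+3/m)N$ edges are removed in total. It suffices to take $\eta'+3/m\le\eta$.
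\end{proof}

\section{Proof of Theorem \ref{th:tree}}

We transfer estimates from finite graphs to the tree. In the random $\Delta$-regular graph, the expected number of cycles of any given length is bounded \cite{Wo}. By Lemma~\ref{le:examples}, Friedman's theorem and a diagonal argument, there is a deterministic admissible sequence of $\Delta$-regular graphs with two further properties. They are $\lambda_N$-expanders with $\lambda_N\to2\sqrt{\Delta-1}/\Delta$, and, for every $r$, the $r$-neighborhood of all but $o(N)$ edges is a tree.

Fix $F$ and $t$. The update rates are bounded and depend only on nearest neighbors. By Harris's graphical construction \cite{Ha}, the culture $X_t(x)$ is determined by the initial cultures and the clocks within distance $r$ of $x$, except with a probability that tends to zero as $r\to\infty$, uniformly in the graph. This has two consequences. First, the expected fraction of active edges at time $t$ converges, as $N\to\infty$, to the probability $\pi_t$ that a given edge of the tree is active. Second, the cultures of two distant vertices are asymptotically independent. It remains to bound the fraction of active edges from below.

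Suppose first that $F$ is large, and apply Lemma~\ref{le:weak} with $\omega=\gamma/16$ and $\ep=1/2$. For $N$ large we have $t\le aN$. On the event in that lemma, \eqref{eq:geometry} and (A1) give
\[
\sum_{e\in E}(1-O_t(e))=\frac12\sum_{e\in E}|\nabla v(e)|^2\ge\frac{\gamma N}{2}\Big(1-\frac1q-\frac14\Big)\ge\frac{\gamma N}{8}.
\]
So at least $\gamma N/8$ edges have overlap less than one, and at least $\gamma N/16$ of them are not weak. These edges are active. There are $\Delta N/2$ edges in all, whence $\pi_t\ge\gamma/(16\Delta)$.

Suppose now that $F\ge2$ and $\Delta\ge64q^2$. The expander mixing lemma \cite{HLW} states that, in a $\lambda$-expander, the fraction $\nu(A,A')$ of oriented edges that go from $A$ to $A'$ satisfies
\begin{equation}\label{eq:mixing}
\Big|\nu(A,A')-\frac{|A|\,|A'|}{N^2}\Big|\le\lambda\,\frac{\sqrt{|A|\,|A'|}}{N}.
\end{equation}
Summing over the sets of vertices with a given first trait, we see that a fraction at least $1/q-\lambda_N$ of the edges agree in the first feature. By the symmetry of the traits, $X_t(x)$ is uniformly distributed. Two independent uniformly chosen vertices therefore agree in the first two features with probability $1/q^2+o(1)$. By \eqref{eq:mixing} again, the expected fraction of edges that agree in both features is at most $1/q^2+\lambda_N+o(1)$. An edge that agrees in the first feature but not in the second is active, so
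\[
\pi_t\ge\frac1q-\frac1{q^2}-\frac{4\sqrt{\Delta-1}}{\Delta}\ge\frac1{2q}-\frac{4\sqrt{\Delta-1}}{\Delta}>0 .
\]

In both cases $\inf_t\pi_t>0$, which rules out clustering. An active edge produces updates at rate at least $2$. Under fixation, each edge would thus eventually be inactive, and $\pi_t$ would tend to zero. Finally, the process is Feller and its state space is compact, so any limit point of the time averages of the law of $X_t$ is stationary. Under such a limit, each edge is active with probability at least $\inf_t\pi_t$. This proves Theorem~\ref{th:tree}.

\section{Proof of Theorem \ref{th:three}}

Part (a) is a martingale identity, related to the count of compatible pairs used on the complete graph in \cite{BGHK}. When $F=2$, an updated vertex adopts the whole culture of a neighbor with which it shares one trait. The number $n_\theta$ of vertices with culture $\theta$ is therefore a martingale. If $\theta$ and $\theta'$ have no common trait, no update changes both $n_\theta$ and $n_{\theta'}$, so their product is also a martingale. Hence the expected number of ordered pairs of vertices with overlap zero equals $N(N-1)(1-1/q)^2$ at all times. None of the $S^2$ ordered pairs within the largest domain has overlap zero, and (a) follows.

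For part (b), we show that the empirical distribution of the cultures follows a differential equation that makes the features independent. A distribution with independent features can be absorbing only if it is almost concentrated on one culture. The equation loses its stability when a trait becomes rare, and we handle this with the martingale property of the trait frequencies.

Let $F\ge3$, and slow down time by the factor $\Delta$. Let $\mu_t$ be the empirical distribution of the cultures. For a pair of cultures $(\theta,\theta')$, write $c(\theta,\theta')$ for the corresponding rate, and let $(\theta_i,\theta'_i)$ be the pair obtained by exchanging their $i$th traits. For a probability vector $\mu$ on the cultures, define $Q(\mu)$ by its action on test functions:
\[
Q(\mu)(f)=\sum_{\theta,\theta'}\mu(\theta)\mu(\theta')\,c(\theta,\theta')\sum_{i=1}^F[f(\theta_i)-f(\theta)] .
\]
The equation $\mu'=Q(\mu)$ preserves the set of probability vectors. Let $\Psi$ be its time-one map, which is continuous.

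The drift of $\mu_t$ is given by the same formula as $Q$, with $\mu(\theta)\mu(\theta')$ replaced by the fraction of oriented edges with cultures $(\theta,\theta')$. By \eqref{eq:mixing}, the two coefficients differ by at most $\lambda$. The coordinates of $\mu_t$ make jumps of size $1/N$ at total rate at most $FN$. Over a unit time interval, their martingale parts thus exceed $N^{-1/4}$ with probability at most $e^{-\kappa\sqrt N}$. By Gronwall's lemma, with probability tending to one,
\begin{equation}\label{eq:follow}
\|\mu_{n+1}-\Psi(\mu_n)\|_1\le C(\lambda+N^{-1/4})\qquad\text{for all integers }n\le N^4,
\end{equation}
where $C$ depends only on $F$ and $q$. By \eqref{eq:absorption} and $\Delta\le N$, the process is absorbed before time $N^4$ with probability tending to one.

Let $\mu^\otimes$ be the product of the $F$ marginals of $\mu$. We call the entries of these marginals the trait frequencies. With $H$ denoting entropy, set
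\[
I(\mu)=H(\mu^\otimes)-H(\mu).
\]
This function is continuous. It is the relative entropy of $\mu$ with respect to $\mu^\otimes$, so Pinsker's inequality gives $\|\mu-\mu^\otimes\|_1^2\le2I(\mu)$. The first assertion below is the usual $H$-theorem for symmetric quadratic systems \cite{RSW}.

\begin{lemma}\label{le:entropy}
We have $I(\Psi(\mu))\le I(\mu)$ for all $\mu$. Moreover, for all $\beta>0$ and $0<\sigma<\beta^{2F}/4$, there are $\beta',\chi>0$ such that
\[
I(\Psi(\mu))\le I(\mu)-\chi
\]
whenever $\sigma\le I(\mu)\le2\sigma$ and each trait frequency of $\mu$ is either at least $\beta$ or at most $\beta'$.
\end{lemma}

\begin{proof}
Exchanging the $i$th traits is an involution that preserves $c$. Therefore
\[
Q(\mu)(f)=\frac14\sum_{\theta,\theta',i}c(\theta,\theta')\,
[\mu(\theta)\mu(\theta')-\mu(\theta_i)\mu(\theta'_i)]\,
[f(\theta_i)+f(\theta'_i)-f(\theta)-f(\theta')] .
\]
This vanishes if $f$ depends on a single feature, so the marginals are conserved.

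Suppose that the support of $\mu$ is a product set. The solution keeps this support, since the marginals are conserved and no coordinate decays faster than exponentially. Taking $f=\log\mu$ on the support shows that $H$ is nondecreasing along the solution. The first assertion follows for such $\mu$, and then for all $\mu$ by continuity.

If the derivative of $H$ vanishes at such a $\mu$, then $\mu(\theta)\mu(\theta')=\mu(\theta_i)\mu(\theta'_i)$ for all $i$ and all $\theta,\theta'$ in the support with $c(\theta,\theta')>0$. Since $F\ge3$, this includes all the pairs that differ in exactly two features. All the mixed second differences of $\log\mu$ then vanish. So $\log\mu$ is a sum of functions of single features, and $I(\mu)=0$.

If the second assertion were false, compactness would give a $\mu$ with $I(\Psi(\mu))=I(\mu)\in[\sigma,2\sigma]$ whose trait frequencies are all either zero or at least $\beta$. On its support, $\mu^\otimes\ge\beta^F$, while $\|\mu-\mu^\otimes\|_1\le2\sqrt\sigma<\beta^F$. The support of $\mu$ is therefore that of $\mu^\otimes$, which is a product set. The previous paragraph gives $I(\mu)=0$, a contradiction.
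\end{proof}

\begin{lemma}\label{le:stable}
For all $\sigma,\ep>0$ there is $\lambda>0$ such that, on $\lambda$-expanders with $N$ large, the empirical distribution at absorption satisfies $I(\mu)\le2\sigma$ with probability at least $1-\ep$.
\end{lemma}

\begin{proof}
Let $J=Fq$. We choose constants $\beta_j,\sigma_j,\beta'_j,\chi_j$ successively for $j=J,J-1,\dots,0$. First take $\beta_j>0$ so small that
\[
\sqrt{\beta_j}\le\frac{\ep}{2(J+1)}\qquad\text{and}\qquad\sqrt{\beta_j}\le\beta'_l\ \text{ for all }l>j .
\]
Then take $\sigma_j>0$ with $\sigma_j<\beta_j^{2F}/4$ and $\sigma_j\le\sigma_{j+1}$, where $\sigma_{J+1}=\sigma$. Finally, let $\beta'_j$ and $\chi_j$ be given by Lemma~\ref{le:entropy}. By \eqref{eq:follow} and the uniform continuity of $I$, we can choose $\lambda$ so that, with probability tending to one,
\begin{equation}\label{eq:error}
I(\mu_{n+1})\le I(\Psi(\mu_n))+\min_j\min(\sigma_j,\chi_j)\qquad\text{for all }n\le N^4 .
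\end{equation}

We mark some of the $Fq$ traits as rare, and we let $j$ denote the number of traits marked so far. At each integer time, as long as some unmarked trait has frequency less than $\beta_j$, we mark one such trait and increase $j$ by one. Let $j(n)$ be the value of $j$ after this has been done at time $n$.

Trait frequencies are nonnegative martingales. So a trait marked at level $\beta_j$ later exceeds $\sqrt{\beta_j}$ with probability at most $\sqrt{\beta_j}$. At most one trait is marked at each level. Hence, with probability at least $1-\ep/2$, at every integer time $n$ each trait frequency is either at least $\beta_{j(n)}$ or at most $\beta'_{j(n)}$.

Assume that this holds, together with \eqref{eq:error} and $I(\mu_0)\le\sigma_0$. The last event has probability tending to one by the law of large numbers. We show by induction that $I(\mu_n)\le2\sigma_{j(n)}$ for all $n\le N^4$. If $I(\mu_n)<\sigma_{j(n)}$, then \eqref{eq:error} and the first part of Lemma~\ref{le:entropy} give $I(\mu_{n+1})\le2\sigma_{j(n)}$. Otherwise, the second part gives $I(\mu_{n+1})\le I(\mu_n)$. Since $\sigma_{j(n)}\le\sigma_{j(n+1)}$, the induction is complete. As the process is absorbed by time $N^4$ with probability tending to one, the lemma follows.
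\end{proof}

To conclude, consider an absorbing configuration whose empirical distribution satisfies $I(\mu)\le2\sigma$. No edge disagrees in the first feature and agrees in the second. By \eqref{eq:mixing}, two independent samples from $\mu$ do so with probability at most $q^{2F}\lambda$. By Pinsker's inequality, two independent samples from $\mu^\otimes$ do so with probability at most $q^{2F}\lambda+4\sqrt\sigma$.

The latter probability equals $(1-h_1)h_2$, where $h_i\ge1/q$ is the sum of the squared trait frequencies in feature $i$. The largest frequency in the first feature is at least $h_1$, and hence at least $1-\beta$, where
\[
\beta=q\,(q^{2F}\lambda+4\sqrt\sigma).
\]
For $\lambda\le1/2$, the graph satisfies (A1) with $\gamma=\Delta/2$, so Lemma~\ref{le:giant} gives $S\ge(1-5\beta)N$. We choose $\sigma$ and then $\lambda$ so small that $5\beta\le\ep$ and Lemma~\ref{le:stable} applies. This proves Theorem~\ref{th:three}.

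\end{document}
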